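\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\title{Zero Lyapunov exponents inside non-hyperbolic\\ homoclinic classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
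Cheng, Crovisier, Gan, Wang and Yang showed that every non-hyperbolic homoclinic class of a $C^1$-generic diffeomorphism carries an ergodic measure with a zero Lyapunov exponent. We give a short proof from general tools of $C^1$ dynamics. The measure comes from Baire's theorem, and the two long perturbation results behind the original proof are replaced by direct arguments.
\end{abstract}

\section{Introduction}

\subsection{Background and main results}

Let $M$ be a closed manifold of dimension $d$. The \emph{homoclinic class} $H(p)$ of a hyperbolic periodic point $p$ is the closure of the periodic orbits homoclinically related to $p$, and the \emph{index} $\ind(p)$ is the stable dimension of $p$. When $f\in\diff^1(M)$ is generic and $H(p)$ is not hyperbolic, one looks for a witness of this failure inside the class. Three kinds have been studied.
\begin{itemize}
\item[--] \emph{Weak periodic orbits}, which have a Lyapunov exponent close to zero. Wang~\cite{W1} proved that they always exist.
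\item[--] \emph{Periodic orbits of different indices.} Their existence is conjectured. Bonatti, Crovisier, D\'\i az and Gourmelon~\cite{BCDG} obtained them from weak orbits when some domination is missing.
\item[--] \emph{Non-hyperbolic ergodic measures}, which have a Lyapunov exponent equal to zero. D\'\i az and Gorodetski~\cite{DG} built them in classes containing different indices, and conjectured that they always exist.
\end{itemize}
The last conjecture was settled by Cheng, Crovisier, Gan, Wang and Yang~\cite{CCGWY}.

\begin{maintheorem}
There is a residual subset of $\diff^1(M)$ on which every non-hyperbolic homoclinic class supports a non-hyperbolic ergodic measure.
\end{maintheorem}

The proof in~\cite{CCGWY} rests on the three long papers just quoted, on the perturbation of Lyapunov spectra in~\cite{BB}, and on the inductive construction of ergodic measures in~\cite{GIKN,BDG}. The proof given here uses none of these results and no lemma of~\cite{CCGWY}. The results that we do import are stated in Section~\ref{s.prelim}.

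As in~\cite{CCGWY}, there are two cases. They are treated in Sections~\ref{s.dom} and~\ref{s.nondom}.

\begin{theoremalph}\label{t.A}
Let $f\in\diff^1(M)$ be generic. Suppose that $H(p)$ has a dominated splitting $E\oplus F$ with $\dim E=\ind(p)$, and that $E$ is not uniformly contracted. Then $H(p)$ supports a non-hyperbolic ergodic measure.
\end{theoremalph}

\begin{theoremalph}\label{t.B}
Let $f\in\diff^1(M)$ be generic and let $p$ be a saddle. If $H(p)$ has no dominated splitting of index $\ind(p)$, then it is the support of a non-hyperbolic ergodic measure.
\end{theoremalph}

The Main Theorem follows. If $H(p)$ is not hyperbolic, then $p$ is a saddle, and either Theorem~\ref{t.B} applies, or Theorem~\ref{t.A} applies to $f$ or to $f^{-1}$. The corresponding statements in~\cite{CCGWY} also say which exponent vanishes. The Main Theorem does not need this, and we do not keep track of it.

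\subsection{Comparison with earlier proofs}

The plan of the dominated case, first weak orbits and then a heterodimensional cycle, is taken from~\cite{CCGWY}. Three steps are done differently.

\emph{Ergodicity.} The construction of~\cite{GIKN}, which is also the tool of the recent paper~\cite{DGWY}, needs a nested sequence of periodic orbits with quantitative shadowing. We replace it by a remark on semicontinuous functions, Lemma~\ref{l.baire}. Baire arguments in spaces of measures go back to Sigmund~\cite{S}, and were used in~\cite{ABC} to produce hyperbolic measures.

\emph{Weak orbits.} Proposition~\ref{p.weak} is a form of Wang's theorem. We borrow his idea of keeping a set connected to $p$ through the generic continuity of Pliss points. Lemma~\ref{l.entrance} is essentially his Proposition~2, whose method is due to Crovisier~\cite{C1}. The savings come from a direct choice of the weak set by record times, and from Lemma~\ref{l.loops}, which replaces Propositions~1 and~3 of~\cite{W1}. A related statement appears in~\cite{W2}.

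\emph{The cycle.} The passage from weak orbits to a cycle in Proposition~\ref{p.cycle} is a result of~\cite{BCDG}. We obtain it by pushing a single heteroclinic orbit onto a strong stable manifold. The linear algebra is Ma\~n\'e's exchange of directions~\cite{M}; see also~\cite{BV}.

\section{Preliminaries}\label{s.prelim}

\subsection{Domination and Lyapunov exponents}

We write $S_n\psi$ for Birkhoff sums under the map being considered, $\orb^\pm(x)$ for half-orbits including $x$, and $\mu_O$ for the measure on a periodic orbit $O$. The sets $W^s(p)$ and $W^u(p)$ are the invariant manifolds of the whole orbit, and $p_g$ is the continuation of $p$. The notation $x\dashv_X y$ means that there are pseudo-orbits in $X$ from $x$ to $y$ with arbitrarily small jumps; we omit $X$ when $X=M$. The chain recurrence class $C(p_g)$ depends upper semicontinuously on $g$.

For an invariant probability measure $\mu$, put
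\[
L_k(\mu)=\inf_n\frac1n\int\log\|\wedge^kDf^n\|\,d\mu,\qquad \chi_j(\mu)=L_{d-j+1}(\mu)-L_{d-j}(\mu).
\]
The functions $L_k$ are bounded, affine and upper semicontinuous. For ergodic $\mu$, the numbers $\chi_1\le\dots\le\chi_d$ are the Lyapunov exponents.

Let $m(A)=\|A^{-1}\|^{-1}$. An invariant splitting $E\oplus F$ is \emph{$N$-dominated} if $\|Df^N|_E\|\le\frac12m(Df^N|_F)$ at every point, and its \emph{index} is $i=\dim E$. This property passes to limits when $N$ is fixed. For measures on a compact set with such a splitting,
\begin{equation}\label{e.top}
\chi_i(\mu)=\inf_n\int\varphi_n\,d\mu=\lim_n\int\varphi_n\,d\mu,\qquad\text{where }\varphi_n=\tfrac1n\log\|Df^n|_E\|.
\end{equation}
If $E$ is not (uniformly) contracted, some ergodic measure has $\chi_i\ge0$.

Let $\cP(p)$ be the weak-$*$ closure of the measures $\mu_O$ with $O$ homoclinically related to $p$.

\begin{lemma}\label{l.P}
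If $H(p)$ is non-trivial, then $\cP(p)$ is convex. Each of its elements is a limit of measures $\mu_{O_n}$, where $O_n$ is homoclinically related to $p$ and tends to $H(p)$ in the Hausdorff topology.
\end{lemma}

\begin{proof}
Finitely many homoclinically related orbits lie in a common basic set, where shadowing approximates any convex combination of their measures by a periodic measure. For the Hausdorff convergence, include with small weights a finite family of orbits that is nearly dense in $H(p)$.
\end{proof}

\subsection{A sufficient condition for non-hyperbolic ergodic measures}

\begin{lemma}\label{l.baire}
Let $\cZ$ be a non-empty compact set of invariant probability measures of $f$. Suppose that each $\mu\in\cZ$ is a limit of measures
\[
\mu_n=(1-t_n)\mu_{O_n}+t_n\nu_n\in\cZ,
\]
where $t_n\to0$, the $\nu_n$ are invariant probability measures, and the $O_n$ are periodic orbits with $\min_j|\chi_j(\mu_{O_n})|\to0$. Then a generic element of $\cZ$ is ergodic and non-hyperbolic.
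\end{lemma}

\begin{proof}
For a continuous function $\psi$, let
\[
V_\psi(\mu)=\inf_n\int\Big|\tfrac1nS_n\psi-\int\psi\,d\mu\Big|\,d\mu=\int\Big|\lim_n\tfrac1nS_n\psi-\int\psi\,d\mu\Big|\,d\mu.
\]
The equality follows from subadditivity and the ergodic theorem. The function $V_\psi$ is upper semicontinuous, and $\mu$ is ergodic if $V_\psi(\mu)=0$ for all $\psi$ in a countable dense set. A generic $\mu\in\cZ$ is a continuity point of the restrictions to $\cZ$ of these $V_\psi$ and of all the $L_k$. Since $V_\psi(\mu_n)\le4t_n\|\psi\|_\infty$, such a $\mu$ is ergodic. Since $\chi_j(\mu_n)=\chi_j(\mu_{O_n})+O(t_n)$, it has a zero exponent.
\end{proof}

\subsection{Perturbation lemmas}

Perturbations are measured in the $C^1$ distance. The first lemma is Hayashi's connecting lemma~\cite{H}, with the description of the orbit given in~\cite[Theorem~5]{C1} and the uniformity in $h$ given in~\cite{Wen1}.

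\begin{lemma}\label{l.hayashi}
Given a diffeomorphism $g$ and $\eps>0$, there is $N$ such that each non-periodic point $z$ has arbitrarily small neighborhoods $B'\subset B$, with $B'$ open and $B$ compact, satisfying the following. Let $\cT=B\cup\dots\cup g^N(B)$, and let $h$ be a diffeomorphism close enough to $g$ on $\cT$. Let $\gamma_1$ be an $h$-orbit segment from a point outside $\cT$ to $B'$, and $\gamma_2$ one from $B'$ to a point outside $\cT$. Then some $\eps$-perturbation of $h$ supported in $\cT$ has an orbit segment from the start of $\gamma_1$ to the end of $\gamma_2$. This segment passes through a point $c\in\cT$, and lies in $\gamma_1\cup\cT$ before $c$ and in $\gamma_2\cup\cT$ after $c$.
\end{lemma}

We call $\cT$ a \emph{tube} at $z$ and $B'$ its \emph{target}. By reversing time, the tube may also be taken along the backward orbit of $z$. Next comes the connecting lemma for pseudo-orbits~\cite{BC}, in its localized form; see~\cite{C1} and~\cite[Chapter~3]{C3}.

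\begin{lemma}\label{l.chain}
Suppose that all periodic orbits of $g$ are hyperbolic, that $X$ is compact, and that $x\dashv_Xy$. For any neighborhood $W$ of $X$, there are arbitrarily small perturbations of $g$ supported in $W$ that have an orbit segment in $W$ from $x$ to $y$.
\end{lemma}

We use Gourmelon's version of Franks' lemma~\cite[Theorem~2]{G2}.

\begin{lemma}\label{l.franks}
Let $O$ be a periodic orbit of $g$. Let $(A_t)_{t\in[0,1]}$ be a path of linear cocycles over $O$ with $A_0=Dg$ and $\|A_t^{\pm1}-A_0^{\pm1}\|<\eps$. Suppose that each $A_t$ has a strong stable space of dimension $j$ and a strong unstable space of dimension $k$; these may be the whole stable and unstable spaces. Fix compact subsets of the corresponding invariant manifolds, disjoint from $O$. Then some $\eps$-perturbation of $g$, supported arbitrarily near $O$, agrees with $g$ on $O$, has derivative $A_1$ there, and keeps these compact sets in the corresponding manifolds.
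\end{lemma}

Part (a) below is Ma\~n\'e's~\cite[Lemma~II.3]{M}. For part (b), see~\cite{BGV,G2}.

\begin{lemma}\label{l.cocycle}
Let $A_n$ be periodic linear cocycles of fixed dimension, uniformly bounded together with their inverses, whose periods tend to infinity.
\begin{itemize}
\item[(a)] Suppose that, for some $\eps>0$, all $\eps$-perturbations of all $A_n$ are hyperbolic. Then there are $N$ and $c>0$ such that, for large $n$, the splitting $E^s\oplus E^u$ of $A_n$ is $N$-dominated and the average of $\log\|A_n^N|_{E^s}\|$ along the orbit is at most $-c$.
\item[(b)] There are perturbations of $A_n$, of size $o(1)$, whose eigenvalues are real with distinct moduli, and whose exponents are within $o(1)$ of those of $A_n$.
\end{itemize}
\end{lemma}

\subsection{Generic properties}

\begin{theorem}\label{t.generic}
There is a residual set $\cR\subset\diff^1(M)$, invariant under inversion, such that the following hold for every $f\in\cR$ and every periodic point $p$.
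\begin{itemize}
\item[(G1)] The point $p$ is hyperbolic and $H(p)=C(p)$. Periodic orbits of equal index in $H(p)$ are homoclinically related.
\item[(G2)] The closure of the set of all periodic measures on $H(p)$ is convex.
\item[(G3)] Let $g_n\to f$, and let $O_n$ be hyperbolic periodic orbits of $g_n$ that converge as compact sets, as measures, and in their exponents. Then some sequence of periodic orbits of $f$ has the same limits. If $O_n$ is homoclinically related to $p_{g_n}$, these orbits can be taken homoclinically related to $p$.
\item[(G4)] Let $\psi$ be continuous, let $w\in H(p)$ satisfy $S_n\psi(w)\le0$ for all $n\ge0$, and let $\eps>0$. Then every $g$ close to $f$ has a point $w_g\in C(p_g)$, within $\eps$ of $w$, with $S_n\psi(w_g)\le\eps n$ for all $n\ge0$.
\item[(G5)] Suppose that $H(p)$ is non-trivial, and that $f$ is a limit of diffeomorphisms $g$ with a saddle $O$ of index $\ind(p)-1$ such that $W^u(p_g)\cap W^s(O)$ and $W^u(O)\cap W^s(p_g)$ are non-empty. Then $H(p)$ contains a periodic orbit of index $\ind(p)-1$.
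\end{itemize}
\end{theorem}

\begin{proof}
Item (G1) is in~\cite{BC} and (G2) is~\cite[Theorem~3.10]{ABC}. For the others, cover $\diff^1(M)$ by countably many open sets with continuations $p_g$, and recall that a semicontinuous compact-valued map is continuous on a residual set.

For (G3), hyperbolic periodic orbits and homoclinic relations persist. So the closure of the set of triples (orbit, measure, exponents) is lower semicontinuous in $g$, with or without the relation to $p_g$. For (G4), the set $\{w\in C(p_g):S_n\psi(w)\le0\text{ for all }n\}$ is upper semicontinuous in $g$, and we let $\psi$ range over a countable dense set.

For (G5), Bonatti, D\'\i az and Kiriki~\cite[Theorem~1]{BDK} show that such a cycle can be perturbed into a robust cycle between transitive hyperbolic sets containing the continuations of the two saddles. Hence $f$ lies in the closure of the interior of the set of $g$ for which $C(p_g)$ contains a hyperbolic periodic orbit of index $\ind(p)-1$. A generic $f$ is not on the boundary of this open set.
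\end{proof}

\subsection{Previous results}

The next two lemmas hold for any diffeomorphism. In the first, part (a) is the uniform size of invariant manifolds at Pliss points (see~\cite[Section~8]{ABC}), and part (b) is Liao's selecting lemma~\cite{L,Wen2}.

\begin{lemma}\label{l.pliss}
Let $\Lambda$ be a compact invariant set of $f$ with a dominated splitting $E\oplus F$. Let $\varphi\colon M\to\mathbb R$ be continuous, let $0<10\delta<\kappa$, and suppose that on $\Lambda$
\begin{equation}\label{e.adapted}
\log\|Df|_E\|=\varphi,\qquad\log m(Df|_F)\ge\varphi+\kappa.
\end{equation}
\begin{itemize}
\item[(a)] There are $\rho>0$ and neighborhoods $U_0$ of $\Lambda$ and $\mathcal U_0$ of $f$ such that the following holds for $g\in\mathcal U_0$. Call $w$ \emph{forward good} if $\orb^+(w)\subset U_0$ and $S_n\varphi(w)\le-\delta n$ for all $n\ge0$. Call $y$ \emph{backward good} if $\orb^-(y)\subset U_0$ and $S_n\varphi(g^{-n}y)\ge-9\delta n$ for all $n\ge0$. Such points have, respectively, a stable disk of dimension $\dim E$ and an unstable disk of dimension $\dim F$, along which orbits converge exponentially. These disks meet transversally if $d(w,y)<\rho$.
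\item[(b)] Suppose that $E$ is not contracted, and that each non-empty compact invariant subset of $\Lambda$ contains a point with $S_n\varphi\le-4\delta n$ for all $n\ge0$. Then each neighborhood of $\Lambda$ contains a periodic orbit of $f$ on which the average of $\varphi$ lies in $[-3\delta,-2\delta]$.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[Proposition~1.4]{C2}}]\label{l.katok}
An ergodic hyperbolic measure whose stable/unstable Oseledets splitting is dominated (or trivial) is supported in the homoclinic class of a hyperbolic periodic orbit with the same stable dimension.
\end{lemma}

\section{The dominated case}\label{s.dom}

In this section $f\in\cR$, the class $H=H(p)$ is non-trivial, and $T_HM=E\oplus F$ is a dominated splitting of index $i\le\ind(p)$ such that \emph{$E$ is not contracted}. We prove three propositions.

\begin{proposition}\label{p.center}
Suppose that $E=E^s\oplus E^c$ is dominated, with $E^s$ contracted or trivial and $\dim E^c=1$. Then $H$ supports a non-hyperbolic ergodic measure.
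\end{proposition}

\begin{proposition}\label{p.weak}
There are a periodic point $q\in H$ of index $i$ and a measure $\eta\in\cP(q)$ with $\chi_i(\eta)\ge0$.
\end{proposition}

\begin{proposition}\label{p.cycle}
If $i\ge2$ and $H$ has no dominated splitting of index $i-1$, then $H$ contains a periodic orbit of index $i-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Among the dominated splittings of $H$ whose first bundle is not contracted, take the one of least index $i$. Then $i\le\ind(p)$. If $i=1$, or if $H$ has a dominated splitting of index $i-1$, then Proposition~\ref{p.center} applies. Otherwise Proposition~\ref{p.cycle} gives a periodic point $r\in H$ of index $i-1$. By (G1) we have $H(r)=H$, so Theorem~\ref{t.B} applies to $r$. Its proof in Section~\ref{s.nondom} is independent of the present section.
\end{proof}

\subsection{A one-dimensional center bundle}

\begin{proof}[Proof of Proposition~\ref{p.center}]
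For measures on $H$, the exponent $\chi_i(\mu)=\int\log\|Df|_{E^c}\|\,d\mu$ is continuous in $\mu$. It is negative for the orbit of $p$ and non-negative for some ergodic measure. If it is zero for that measure, we are done. Otherwise Lemma~\ref{l.katok} and (G1) give a periodic point $r\in H$ with positive exponent $\chi_i$.

Let $\cZ$ be the set of limits $\mu$ of periodic measures on $H$ such that $\chi_i(\mu)=0$. It is compact, and non-empty by (G2). Let $\mu_{O_n}\to\mu\in\cZ$ with $O_n\subset H$. Then $\chi_i(\mu_{O_n})\to0$. Adding the measure of $p$ or of $r$, according to the sign, with a weight $t_n\to0$, makes this exponent zero. The resulting convex combination belongs to $\cZ$ by (G2). So Lemma~\ref{l.baire} applies.
\end{proof}

\subsection{Entering and leaving an invariant set}

We need homoclinic orbits that spend almost all their excursion near a given set $K$. The first lemma connects $p$ to $K$, and the second provides a way back in bounded time.

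\begin{lemma}\label{l.entrance}
Let $y\in H$ and suppose that $K=\alpha(y)$ does not contain $p$. Arbitrarily close to $f$ there is a diffeomorphism $g$ such that
\begin{itemize}
\item[--] $g=f$ on $K\cup\orb^-(y)\cup\orb(p)$, and all periodic orbits of $g$ are hyperbolic;
\item[--] some point $x\in W^u(p,g)$ satisfies $\omega(x,g)\subset K$.
\end{itemize}
\end{lemma}

\begin{proof}
Take points $z^n\in W^u(p)$ converging to a point of $K$, and numbers $\eps_k>0$ with small sum. We choose inductively compact neighborhoods $V_1\supset V_2\supset\cdots$ shrinking to $K$, tubes $\cT_k$, and orbit segments $\sigma_k$ in $W^u(p)$. The set $V_1$ avoids $\orb(p)$, and also avoids $y$ if $y\notin K$.

At stage $k$, choose $V_k$ with no periodic point on its boundary, and disjoint from $\cT_1,\dots,\cT_{k-1}$ and $\sigma_0,\dots,\sigma_{k-2}$. Let $x_k^n$ be the first point of the stay in $V_k$ that leads to $z^n$. After passing to a subsequence, $x_k^n$ converges to a point $x_k$. The lengths of these stays tend to infinity, so $\orb^+(x_k)\subset V_k$, whereas $f^{-1}(x_k)\notin\inte V_k$. Hence $x_k$ is not periodic, and $\orb^+(x_k)$ avoids $K\cup\orb^-(y)$.

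Choose a tube $\cT_k$ at $x_k$ for the size $\eps_k$. Take it within $1/k$ of $V_k$, disjoint from the same earlier tubes and segments, and disjoint from $K\cup\orb^-(y)\cup\orb(p)$. Then fix $n$ large and let $\sigma_{k-1}\subset V_{k-1}$ be the segment from $x_{k-1}^n$ to $x_k^n$. It goes from the target of $\cT_{k-1}$ to that of $\cT_k$. For $k=1$, let $\sigma_0=\orb^-(x_1^n)$.

By construction, $\sigma_k$ meets no tube other than $\cT_k$ and $\cT_{k+1}$. Let $c_0\in\sigma_0$ precede all visits to $\cT_1$. Apply Lemma~\ref{l.hayashi} in $\cT_1,\cT_2,\dots$ in turn. At step $k$, the segment $\gamma_1$ is the current orbit from $c_{k-1}$ to the end of $\sigma_{k-1}$, and $\gamma_2=\sigma_k$. The new orbit passes through a point $c_k\in\cT_k$. It lies in $\sigma_{k-1}\cup\cT_{k-1}\cup\cT_k$ between $c_{k-1}$ and $c_k$, and in $\sigma_k\cup\cT_k$ from $c_k$ to the end of $\sigma_k$. Later steps therefore do not alter it before $c_k$. The maps converge in $\diff^1(M)$ to some $g$, for which $x=c_0$ lies in $W^u(p)$ and $\omega(x)\subset K$.

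Finally, the compact set $K\cup\orb^-(y)\cup\overline{\orb(x)}$ is backward invariant. Its periodic points lie in $K\cup\orb(p)$, where $Dg=Df$, so they are hyperbolic. Apply the Kupka--Smale argument in the Baire space of diffeomorphisms that agree with $g$ to first order on this set. It makes all the other periodic orbits hyperbolic.
\end{proof}

\begin{lemma}\label{l.loops}
Suppose that all periodic orbits of $g$ are hyperbolic, and that $x\in W^u(p)$ satisfies $x\dashv p$ and $p\notin\omega(x)$. Let $U$ be a neighborhood of $\omega(x)$ and let $\eps>0$. Then there are an $\eps$-perturbation $h$ of $g$, a compact set $U'\subset U$, a finite set $Z$, and points $a\in W^s(p_h)$, $b\in W^u(p_h)$ such that
\begin{itemize}
\item[--] the closure of $\orb^+(a,h)\cup\orb^-(b,h)$ is disjoint from $U'$;
\item[--] for every $L$, some $\eps$-perturbation of $h$ supported in $U'$ has an orbit segment from $b$ to $a$, of length at least $L$, contained in $U'\cup Z$.
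\end{itemize}
\end{lemma}

\begin{proof}
\emph{The exit set.} Replace $x$ by an iterate so that $X^+=\overline{\orb^+(x)}\subset\inte U$. This set is disjoint from $X^-=\overline{\orb^-(g^{-1}x)}$. Choose compact neighborhoods $V\subset U'\subset U$ of $X^+$ with $U'\cap X^-=\emptyset$, with $V\cup g(V)\subset\inte U'$, and with no periodic point on $\partial V$. Define the compact sets
\[
\Gamma=\{x\}\cup\{z:x\dashv_Vz\},\qquad Y=g(\Gamma)\setminus\inte V.
\]
Every $z\in\Gamma\setminus\{x\}$ satisfies $x\dashv_\Gamma z$ and $g^{-1}(z)\in\Gamma$. So if $z\in Y$, all the points $g^{-j}(z)$ with $j\ge1$ lie in $\Gamma\setminus X^+$. In particular $z$ is not periodic, since otherwise it would lie on $\partial V$.

At each $z\in Y$ choose a backward tube for the size $\eps/2$, contained in $\inte U'\setminus X^+$, with target $B'_z$. Cover $Y$ by finitely many open sets, each relatively compact in some $B'_z$, and let $B^*$ be their union.

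\begin{claim}
There is a neighborhood $W\subset U'$ of $\Gamma$ such that, for all maps close to $g$, each forward orbit that starts in $W$ and leaves $V$ meets $B^*$.
\end{claim}

Otherwise, take counterexamples whose maps tend to $g$ and whose starting points tend to $\Gamma$. Their first points outside $\inte V$ accumulate at some $z\notin B^*$. These orbits are pseudo-orbits of $g$ with jumps tending to zero, so $z\in g(\Gamma)$. Hence $z\in Y\subset B^*$, a contradiction.

\emph{A fixed way back.} Since $x\dashv p$, we have $x\dashv a_0$ for some $a_0\in W^s(p)\setminus\orb(p)$. Lemma~\ref{l.chain}, followed by Lemma~\ref{l.hayashi} at $a_0$, gives $h_0$ arbitrarily close to $g$ with $x\in W^s(p_{h_0})$. By the claim, the forward $h_0$-orbit of $x$ meets $B^*$. Let $\sigma=\orb^+(z',h_0)$ be its part strictly after the last visit. By the claim again, $\sigma$ avoids $W$. It therefore also avoids a neighborhood of $g^{-1}(x)$ that does not depend on $h_0$.

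We modify $h_0$ in these two fixed neighborhoods. In $W$, we interpolate so that the new map $h$ equals $g$ near $\Gamma$. Near $g^{-1}(x)$, we arrange that $b=h^{-1}(x)$ lies in $W^u(p_h)$, with backward orbit close to $X^-$. Both changes tend to zero as $h_0\to g$, and neither affects $\sigma$. If $h_0$ is close enough to $g$, then $h^{-1}(z')\in B'_z$ for one of our finitely many points $z\in Y$. Fix $a\in\sigma$ whose forward orbit avoids $U'$. Let $Z$ consist of $b$ and the points of $\sigma$ up to $a$.

\emph{A long passage.} Apply Lemma~\ref{l.chain} to $g$ and $x\dashv_\Gamma g^{-1}(z)$, in a neighborhood of $\Gamma$ inside $W$ on which $h=g$. We obtain an arbitrarily small perturbation $h'$ of $h$ with an orbit segment in $W$ from $x$ to $g^{-1}(z)$. It does not affect $\sigma$ or $\orb^-(b)$. If it is small enough, then $h'(g^{-1}z)$ and $h'^{-1}(z')$ belong to $B'_z$, and the first $L$ iterates of $x$ stay near $X^+$, outside the tube at $z$. Lemma~\ref{l.hayashi} at $z$ now joins $b$ to $a$ inside $U'\cup Z$, without changing these $L$ iterates.
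\end{proof}

\subsection{Construction of weak periodic measures}

\begin{proof}[Proof of Proposition~\ref{p.weak}]
Take $N$ so large that $E\oplus F$ is $N$-dominated and $\varphi_N$ has negative average on $\orb(p)$. Put $\kappa=(\log2)/2N$. Take $\delta\in(0,\kappa/10)$ so small that this average is less than $-9\delta$. It is enough to find a periodic orbit $O\subset H$ of index $i$ with
\begin{equation}\label{e.goal}
\int\varphi_N\,d\mu_O\ge-10\delta.
\end{equation}
Indeed, all such orbits are homoclinically related to a single point $q$, by (G1). Also $\int\varphi_n\,d\mu_O\ge\int\varphi_N\,d\mu_O$ when $n$ divides $N$. Let $N=k!\to\infty$ and $\delta\to0$. By~\eqref{e.top}, any limit $\eta$ of the measures $\mu_O$ has $\chi_i(\eta)\ge0$.

\medskip\noindent\emph{Step 1: an adapted metric.}
Averaging over the $N$ ways of cutting an orbit into blocks of length $N$ gives a constant $C$ with
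\[
\log\|Df^n|_E\|\le S_n\varphi_N+C,\qquad\log m(Df^n|_F)\ge S_n(\varphi_N+2\kappa)-C.
\]
As in~\cite{G1}, put $\alpha=\varphi_N+\delta/2$ and $\beta=\varphi_N+2\kappa-\delta/2$, and for $u\in E(x)$, $v\in F(x)$ set
\[
|u+v|_*^2=\sum_{n\ge0}e^{-2S_n\alpha(x)}|Df^nu|^2+\sum_{n\ge0}e^{2S_n\beta(f^{-n}x)}|Df^{-n}v|^2.
\]
Then $|Df\,u|_*\le e^{\alpha(x)}|u|_*$ and $|Df\,v|_*\ge e^{\beta(x)}|v|_*$. After extending and smoothing this metric, we get~\eqref{e.adapted} on $H$ for a continuous function $\varphi$ with $\varphi\le\varphi_N+\delta$ on $H$. The average of $\varphi$ on $\orb(p)$ is less than $-8\delta$. We use Lemma~\ref{l.pliss} with $\Lambda=H$.

\medskip\noindent\emph{Step 2: a reduction.}
It suffices to find diffeomorphisms $g_n\to f$ with periodic orbits $O_n$ that accumulate only on $H$, and on which the average of $\varphi$ lies in $[-8\delta,-2\delta]$.

To see this, consider a periodic orbit near $H$, for a map near $f$, with average $s\in(-9\delta,-\delta)$. A point where the partial sums of $\varphi-s$ are maximal is both forward and backward good. In particular the orbit is hyperbolic of index $i$. By (G3) we may therefore assume that $g_n=f$, with averages in $(-9\delta,-\delta)$. Along a subsequence the good points converge, so the orbits are eventually homoclinically related to each other, by Lemma~\ref{l.pliss}(a). Their common class meets $H$, so it equals $H$. These orbits satisfy~\eqref{e.goal}.

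\medskip\noindent\emph{Step 3: a weak set and a point leaving it.}
Let $\psi=\varphi+4\delta$, and define the non-empty compact sets
\[
P_\ell=\{x\in H:S_n\psi(x)\le0\text{ for }0\le n\le\ell\},\qquad P=\bigcap_\ell P_\ell.
\]
If every non-empty compact invariant subset of $H$ meets $P$, then Lemma~\ref{l.pliss}(b) and Step~2 finish the proof. So assume that such a subset $K_0$ is disjoint from $P$. Fix $\ell$ so large that $P_\ell$ is disjoint from $K_0$ and lies in the open $\rho/2$-neighborhood of $P$.

Take a homoclinic point $z\in H$ of $p$ close to $K_0$. Call $n\ge0$ a \emph{record time} if $S_n\psi(z)>S_k\psi(z)$ for all $0\le k<n$. If $n$ is a record time and $f^n(z)\notin P_\ell$, there is another within $\ell$ steps. Since $S_n\psi(z)\to-\infty$, there is a first record time $n$ with $f^n(z)\in P_\ell$. Every sum of $\psi$ over an interval in $[0,n)$ is at least $-\ell\|\psi\|_\infty$, and those ending at $n$ are non-negative.

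As $z$ approaches $K_0$, this time $n$ tends to infinity. Let $y\in P_\ell$ be a limit of the points $f^n(z)$. Then $y$ is backward good, and on $K=\alpha(y)$ we have
\begin{equation}\label{e.K}
S_k\varphi\ge-4\delta k-\ell\|\psi\|_\infty\qquad\text{for all }k\ge0.
\end{equation}
In particular $p\notin K$. Choose $w\in P$ with $d(w,y)<\rho/2$.

\medskip\noindent\emph{Step 4: connecting $p$ to $K$ while keeping $K$ chained to $p$.}
Take $g$ close to $f$ and $x\in W^u(p,g)$ from Lemma~\ref{l.entrance}. The point $y$ is still backward good for $g$. By (G4), there is a forward good point $w_g\in C(p,g)$ with $d(w_g,y)<\rho$. By Lemma~\ref{l.pliss}(a), some orbit of $g$ is backward asymptotic to that of $y$ and forward asymptotic to that of $w_g$. Since $K=\alpha(y)$ is chain transitive and contains $\omega(x)$, we get $x\dashv p$ for $g$.

\medskip\noindent\emph{Step 5: closing the orbit.}
By~\eqref{e.K}, there are $k_0$ and a neighborhood $U$ of $K$ such that $S_{k_0}\varphi>-5\delta k_0$ on $U$ for all maps close to $f$. Apply Lemma~\ref{l.loops} to $g$, $x$ and $U$, with $\eps$ small. It gives $h$, $a$, $b$, and segments from $b$ to $a$ of lengths $L\to\infty$, each with a bounded number of points outside $U$. Along a subsequence, the averages of $\varphi$ on these segments converge to some $s\ge-5\delta$. The average $s'$ on $\orb(p_h)$ is less than $-8\delta$. Choose $c>0$ with
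\[
s+cs'=-7\delta(1+c).
\]

By the inclination lemma, $h$ has orbit segments of length $cL+O(1)$ that follow $\orb^+(a)$, then $\orb(p_h)$, then $\orb^-(b)$, and whose endpoints tend to $a$ and $b$. They avoid $U'$, and their averages tend to $s'$. The points $a$ and $b$ are isolated in $U'\cup Z\cup\overline{\orb^+(a)\cup\orb^-(b)}$. So perturbations in two fixed balls around $a$ and $b$, of size tending to zero, join the two segments into a periodic orbit. Its average tends to $-7\delta$.

The resulting maps can be taken arbitrarily close to $f$, and the orbits pass arbitrarily close to $p$. So the orbits accumulate only on $C(p)=H$, and Step~2 applies.
\end{proof}

\subsection{From weak measures to a heterodimensional cycle}

\begin{proof}[Proof of Proposition~\ref{p.cycle}]
Let $q$ and $\eta$ be given by Proposition~\ref{p.weak}, and let $\eps>0$ be small. We create a cycle between $q$ and a saddle of index $i-1$ by a perturbation of size $O(\eps)$. The conclusion then follows from (G5).

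Fix $D>\sup\|Df^{\pm1}\|$, and fix $\rho>0$ such that $\sin\angle(E,F)\ge2\rho$ on $H$. Choose $\theta>0$ much smaller than $\eps\rho$, and then $m$ with $\theta D^{-2}(1+\theta^2)^{m-2}\ge4/\theta$.

\medskip\noindent\emph{Step 1: a weak orbit without domination.}
By convexity, some $\mu\in\cP(q)$ has $\chi_i(\mu)=-\eps$. Take orbits $O_n$ for $\mu$ as in Lemma~\ref{l.P}. Along a subsequence, the cocycles $Df|_E$ over $O_n$ have perturbations of size $o(1)$ with top exponent at least $-2\eps$. Otherwise Lemma~\ref{l.cocycle}(a), applied to $e^{2\eps}Df|_E$, would give $\chi_i(\mu)<-2\eps$. By Lemma~\ref{l.cocycle}(b), we may assume that the eigenvalues are real with distinct moduli, and that the top exponent exceeds $-3\eps$. Extend these cocycles by $Df|_F$ and call them $A_n$.

By~\eqref{e.top}, we have $\int\varphi_N\,d\mu<-3\eps/4$ for some $N$. Hence, for large $n$, every cocycle $A$ on the straight path from $Df$ to $A_n$ satisfies
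\begin{equation}\label{e.norm}
\|A^\pi|_E\|\le e^{-\eps\pi/2}\quad\text{at every point of }O_n,
\end{equation}
where $\pi$ is the period of $O_n$. So the path consists of hyperbolic cocycles. Write $E=E^{ss}\oplus E^c$ over $O_n$, where $E^c$ is the eigenline of $A_n$ with the largest eigenvalue in $E$. For large $n$ this splitting is not $m$-dominated, because in the limit $H$ would have a dominated splitting of index $i-1$.

Fix such an $n$, with $\pi>m$ and $e^{\eps\pi/2}>10(2D)^{3m}$, and write $O=O_n$, $A=A_n$. Lemma~\ref{l.franks} gives $g$ close to $f$, with $Dg=A$ along $O$, and with points $z\in W^u(q)\cap W^s(O)$ and $z'\in W^u(O)\cap W^s(q)$. There are $o\in O$ and unit vectors $u\in E^c(o)$, $w\in E^{ss}(o)$ such that $u_j=A^ju$ and $w_j=A^jw$ satisfy $|u_m|\le2|w_m|$.

\medskip\noindent\emph{Step 2: turning $u$ into $E^{ss}$.}
We find vectors $v_j\in E(g^jo)$, for $0\le j\le k$ and some $k\le m$, such that
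\[
v_0=u,\qquad v_k\in E^{ss},\qquad|v_j-Av_{j-1}|\le\theta|Av_{j-1}|.
\]
If $\sin\angle(u_k,w_k)\le\theta$ for some $1\le k\le m$, take $v_j=u_j$ for $j<k$, and let $v_k$ be the orthogonal projection of $u_k$ on $\mathbb Rw_k$.

Otherwise $|u_j+bw_j|\ge\theta|b||w_j|$ for all real $b$ and $1\le j\le m$. For $j<m$ put $v_j=u_j+b_jw_j$, where $b_0=0$ and $b_j=b_{j-1}+\theta|Av_{j-1}|/|w_j|$. Then $b_1\ge\theta D^{-2}$ and $b_j\ge(1+\theta^2)b_{j-1}$, so $b_{m-1}\ge4/\theta$. Hence
\[
|Av_{m-1}|\ge b_{m-1}|w_m|-|u_m|\ge|u_m|/\theta,
\]
and we can take $k=m$ and $v_m=b_{m-1}w_m$.

\medskip\noindent\emph{Step 3: pushing $z$ onto $W^{ss}(O)$.}
Let $W^{ss}(O)$ be the strong stable manifold tangent to $E^{ss}$. If it does not already contain $z$, the orbit of $z$ approaches $O$ tangentially to $E^c$. Changing the sign of all the $v_j$ if needed, this orbit contains points $\xi_0=sv_0+o(s)$, in the exponential chart at $o$, with $s>0$ arbitrarily small. In the charts at the points $g^j(o)$, put $\xi_j=sv_j$ for $0<j<k$, and choose $\xi_k=sv_k+o(s)$ in $W^{ss}_{\rm loc}(O)$.

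For $1\le j\le k$, let $\Delta_j$ be the ball of center $g(\xi_{j-1})$ and radius $\rho s|Av_{j-1}|$. A diffeomorphism supported in $\Delta_j$, at distance $O(\theta/\rho)$ from the identity, sends $g(\xi_{j-1})$ to $\xi_j$. We compose $g$ with these diffeomorphisms.

It remains to check that, for small $s$, the balls miss the other points we need. Put $C=2D$. The balls lie near distinct points $g^j(o)$, at distances between $\frac12C^{-m}s$ and $2C^ms$ from them.
\begin{itemize}
\item[--] By~\eqref{e.norm}, each point of $\orb^-(\xi_0)$ near $g^j(o)$ is at distance at least $\frac12e^{\eps\pi/2}C^{-m}s$ from it.
\item[--] Likewise, each point of $\orb^+(g\xi_k)$ near $g^j(o)$ is at distance at most $2e^{-\eps\pi/2}C^{2m}s$ from it.
\item[--] By the choice of $\rho$, the balls miss $W^u_{\rm loc}(O)$, which is tangent to $F$. So they miss the orbit of $z'$.
\end{itemize}
The choice of $\pi$ excludes the points in the first two items from the balls. Thus the new map has $\xi_k\in W^u(q)\cap W^{ss}(O)$ and $z'\in W^u(O)\cap W^s(q)$, and it still has derivative $A$ along $O$.

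\medskip\noindent\emph{Step 4: changing the index.}
The exponents of $A$ satisfy $\chi_{i-1}<\chi_i$ and $-3\eps<\chi_i<0$. Choose $t_0<3\eps$ with $|\chi_i|<t_0<|\chi_{i-1}|$. Along the path $e^tA$, $0\le t\le t_0$, the bundle $E^{ss}$ remains strong stable and $F$ remains strong unstable. Lemma~\ref{l.franks} therefore turns $O$ into a saddle of index $i-1$, while keeping both heteroclinic orbits. This is the required cycle.
\end{proof}

\section{The non-dominated case}\label{s.nondom}

\begin{proof}[Proof of Theorem~\ref{t.B}]
Let $f\in\cR$. The class $H(p)$ is non-trivial, since a single saddle orbit has a dominated splitting of index $\ind(p)$. Let $\mu\in\cP(p)$, and take orbits $O_n$ as in Lemma~\ref{l.P}.

No subsequence of the splittings $E^s\oplus E^u$ over $O_n$ is uniformly dominated, because the domination would pass to $H(p)$. By Lemma~\ref{l.cocycle}(a), the derivative along $O_n$ therefore has non-hyperbolic perturbations of size $o(1)$. Follow the straight path to such a perturbation, and stop just before the first non-hyperbolic cocycle, when an exponent lies in $(-1/n,1/n)$. Apply Lemma~\ref{l.franks} to this path, preserving small disks around two transverse heteroclinic points between $O_n$ and $p$. We get diffeomorphisms $g_n\to f$ for which $O_n$ is homoclinically related to $p$ and has an exponent tending to zero.

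By (G3), $\mu$ is a limit of measures on periodic orbits of $f$ with the same two properties. So Lemma~\ref{l.baire} applies to $\cZ=\cP(p)$, with $t_n=0$, and a generic element of $\cP(p)$ is ergodic and non-hyperbolic. By Lemma~\ref{l.P}, the measures that charge a given open set meeting $H(p)$ form a dense open subset of $\cP(p)$. Hence a generic element also has support $H(p)$.
\end{proof}

\end{document}
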